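# A note on Reider's inequality for Hilbert schemes and the degree of irrationality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the equality case of the Reider type inequality of Bertram, Fleck, Pan and Sullivan for Hilbert schemes of points on a surface. We deduce that the degree of irrationality of a surface is the least number of points for which, on some birational model, equality holds along a family of subschemes covering the surface.

## Introduction

Let $S$ be a smooth complex projective surface and $S^{[d]}$ the Hilbert scheme of its subschemes of length $d$. A divisor $L$ on $S$ induces a divisor $L^{[d]}$ on $S^{[d]}$, and the non-reduced subschemes form a divisor $E$. For a $\mathbb Q$-divisor $D$ set
$$\mathcal N_D=(K_S+D)^{[d]}-E .$$
We say that $Z\in S^{[d]}$ satisfies *condition* (R) if
$$DC>C^2+2\deg (Z\cap C)\quad\text{for every effective divisor } C\ne0 \text{ with } C^2<d. \tag{R}$$
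The *degree of irrationality* $\operatorname{irr}(S)$ is the least degree of a dominant rational map $S\dashrightarrow\mathbb P^2$.

On a curve, the analogue of $\mathcal N_D$ is ample when $\deg D>2d$. When $\deg D=2d$ it has degree zero exactly along linear systems, so it detects the gonality. For surfaces, [BFPS, Theorem 7.2] says that $\mathcal N_D$ is ample if $D$ is ample, $D^2>9d$, and $DC>C^2+2d$ for all curves with $C^2<d$. The introduction of that paper observes that finite covers of $\mathbb P^2$ of degree $d$ violate ampleness when $D^2=9d$. It suggests, without a formal conjecture, that this boundary case is tied to $\operatorname{irr}(S)$ as it is to gonality on curves.

Our aim is to prove the precise form of this suggestion. The new direction is the converse one. If $D^2\ge9d$ and $\mathcal N_D$ has degree zero along a family of subschemes which satisfy (R) and cover $S$, then $\operatorname{irr}(S)\le d$. We allow $D$ to be only nef, and this turns the implication into a characterization of $\operatorname{irr}(S)$.

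Nef divisors on Hilbert schemes were obtained from Bridgeland stability in [ABCH], [BM], [BHL] and [BFPS], and we use the same method. Bounding the ranks of destabilizing objects by the size of a wall goes back to [ABCH] and [CH]. Rank 2 bundles were used to construct maps of low degree to $\mathbb P^2$ in [Mo].

Section 1 collects the facts on stability that we need. In Section 2 we determine the Jordan–Hölder factors of ideal sheaves on the wall attached to $D$. Section 3 contains the main theorems. In Section 4 we treat ample $D$ and give two examples; the first shows that the failure of ampleness alone does not give $\operatorname{irr}(S)\le d$.

## 1. Preliminaries

**1.1.** Let $\Gamma$ be a smooth projective curve mapping to $S^{[d]}$. Let $\mathcal Z\subset S\times\Gamma$ be the induced family, $p$ the projection to $S$, and $\Sigma=p_*[\mathcal Z]$. Then
$$L^{[d]}\cdot\Gamma=L\Sigma,\qquad E\cdot\Gamma=2d\,\chi(\mathcal O_\Gamma)-2\chi(\mathcal O_{\mathcal Z}).$$

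We use Bogomolov's theorem in the following form. A torsion free rank 2 sheaf $A$ with $c_1^2>4c_2$ has a saturated rank 1 subsheaf $A'$ such that $2c_1(A')-c_1(A)$ has positive square and positive degree on ample divisors.

**1.2.** Let $H$ be a positive real multiple of an ample divisor, with $H^2=1$. Put $\mu=Hc_1/\operatorname{rk}$, with $\mu=+\infty$ on torsion sheaves. Let $\mathcal A_\beta$ be the category of complexes $F$ with cohomology in degrees $-1$ and $0$ such that $\mu_{\max}(\mathcal H^{-1}F)\le\beta<\mu_{\min}(\mathcal H^0F)$. For $\alpha>0$ the slope
$$\nu_{\alpha,\beta}=\frac{\operatorname{ch}_2-\beta Hc_1+\frac12(\beta^2-\alpha^2)\operatorname{rk}}{Hc_1-\beta\operatorname{rk}}$$
defines a Bridgeland stability condition with heart $\mathcal A_\beta$ ([AB], [MS, Section 6]).

For $t>\sqrt{2d}$ let $W_t$ be the semicircle $(\beta+t)^2+\alpha^2=t^2-2d$. Its endpoints are $\beta=-y$ and $\beta=-x$, where
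$$0<x<y,\qquad x+y=2t,\qquad xy=2d .$$
On $W_t$ we have
$$\nu_{\alpha,\beta}=\frac{\lambda_t}{Hc_1-\beta\operatorname{rk}}-(\beta+t),\qquad\text{where }\ \lambda_t=\operatorname{ch}_2+tHc_1+d\operatorname{rk}.$$
Note that $\lambda_t(\mathcal I_Z)=0$ for $Z\in S^{[d]}$. The following facts are standard ([Ma], [MS, Section 6]).

(a) The sheaf $\mathcal I_Z$ is stable on $W_t$ for $t\gg0$. Its stability is an open condition on $t$, and its semistability is a closed one. The walls for its class form a locally finite set of semicircles $W_t$.

(b) Stability, semistability and Jordan–Hölder filtrations of $\mathcal I_Z$ do not change along $W_t$.

By (b), a Jordan–Hölder factor $F$ of $\mathcal I_Z$ on $W_t$ lies in $\mathcal A_\beta$ for all $-y<\beta<-x$. Hence
$$\lambda_t(F)=0,\qquad \mu_{\max}(\mathcal H^{-1}F)\le-y,\qquad\mu_{\min}(\mathcal H^0F)\ge-x. \tag{1}$$
Moreover, $Hc_1(F)-\beta\operatorname{rk}F>0$, since $F$ has finite slope. The cohomology sequence shows that every subobject of $\mathcal I_Z$ in $\mathcal A_\beta$ is a torsion free sheaf.

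**Lemma 1.3.** *In the situation of 1.1, assume that all the ideal sheaves parametrized by $\Gamma$ are semistable on $W_t$. Then $\mathcal N_{2tH}\cdot\Gamma\ge0$. If equality holds, they all have the same Jordan–Hölder factors.*

*Proof.* In our notation, the Positivity Lemma of Bayer and Macrì [BM] says that $\lambda_t(Rp_*\mathcal I_{\mathcal Z})\le0$, with equality if and only if two general members of the family have the same factors. By Riemann–Roch,
$$\lambda_t(Rp_*\mathcal I_{\mathcal Z})=d\chi(\mathcal O_\Gamma)-\chi(\mathcal O_{\mathcal Z})-\tfrac12K_S\Sigma-tH\Sigma=-\tfrac12\,\mathcal N_{2tH}\cdot\Gamma .$$

It remains to pass from general members to the member over a given point $c$. One of the factors, say $F$, maps nontrivially to infinitely many members. By base change, near $c$ there is a map from $p^*F$ to the family which is nonzero on every fibre. As $F$ is stable, its cone is again a family of semistable objects. We conclude by induction on the number of factors, Q.E.D.

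## 2. Ideal sheaves on the wall

Let $D$ be a nef $\mathbb Q$-divisor with $D^2\ge9d$, and let $\Theta$ be the union of the irreducible curves orthogonal to $D$. There are finitely many such curves, and their intersection matrix is negative definite.

Choose an effective divisor $G$ supported on $\Theta$ and negative on each of its components ($G=0$ if $D$ is ample). For small rational $\epsilon>0$ the divisor $D_\epsilon=D-\epsilon G$ is ample. So is $2D_\epsilon-D$, and therefore
$$DM\le2D_\epsilon M\quad\text{for every pseudoeffective }M. \tag{2}$$

We apply 1.2 with
$$H=D_\epsilon/\sqrt{D_\epsilon^2},\qquad\tau=\tfrac12\sqrt{D_\epsilon^2},$$
so that $2\tau H=D_\epsilon$. Let $\xi<\eta$ be the values of $x,y$ at $t=\tau$. For $t\ge\tau$ we have $x\le\xi$ and $y\ge\eta$. As $\epsilon\to0$,
$$\lim\xi\le\sqrt d,\qquad\lim\eta\ge2\sqrt d, \tag{3}$$
and both inequalities are strict unless $D^2=9d$.

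Below $\epsilon$ is taken small in terms of $S$, $D$, $G$ and $d$ only. Recall that, by the Hodge index theorem, only finitely many integral numerical classes $M$ have $|DM|$ bounded and $M^2$ bounded from below.

**Lemma 2.1.** *Let $Z$ satisfy* (R) *and let $\mathcal I_Z$ be strictly semistable on $W_t$, where $t\ge\tau$. Assume that the first term $B$ of a Jordan–Hölder filtration has rank 1. Then $t=\tau$, $D^2=9d$, and $B=\mathcal O(-C)$ for an effective divisor $C\equiv D/3$.*

*Proof.* We have $B=\mathcal I_{Z'}(-C)\subset\mathcal I_Z$ with $C$ effective. If $C=0$, then $\lambda_t(B)=0$ gives $B=\mathcal I_Z$, which is excluded. The scheme $Z'$ contains the residual scheme of $Z$ with respect to $C$, so $\deg Z'\ge d-\deg(Z\cap C)$. Thus $\lambda_t(B)=0$ yields
$$0<D_\epsilon C\le2tHC=C^2+2d-2\deg Z'\le C^2+2\deg(Z\cap C). \tag{4}$$

By (1) and (3), $C^2\le(HC)^2\le\xi^2<d+1$. Hence $-2d<C^2\le d$, and $DC\le6d$ by (2). So the class of $C$ lies in a finite set independent of $\epsilon$. For small $\epsilon$, (4) therefore implies
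$$DC\le C^2+2\deg(Z\cap C).$$

Condition (R) now forces $C^2=d$, and then $DC\le3d$. By the Hodge index theorem, $D^2=9d$ and $C\equiv D/3$. In particular $GC=0$ and $D_\epsilon C=3d$. So the weak inequalities in (4) are equalities, which gives $t=\tau$ and $Z'=\emptyset$, Q.E.D.

**Theorem 2.2.** *If $Z$ satisfies* (R), *then $\mathcal I_Z$ is semistable on $W_\tau$. For each of its Jordan–Hölder filtrations one of the following holds.*

1. *All the factors are sheaves.*
2. *$D^2=9d$ and the last factor is $\mathcal O(-N)[1]$, where $N\equiv2D/3$. The preceding term $A$ of the filtration is a rank 2 vector bundle with an exact sequence*
$$0\to\mathcal O(-N)\to A\to\mathcal I_Z\to0. \tag{5}$$
*Either $A$ is itself a factor, or it has two factors, both line bundles numerically equivalent to $-D/3$.*

*Proof.* We may assume that $\mathcal I_Z$ is not stable on $W_\tau$. By 1.2(a) it is strictly semistable on some $W_t$ with $t\ge\tau$. Take any Jordan–Hölder filtration there. If all the factors are sheaves, the first one has rank 1, and $t=\tau$ by Lemma 2.1.

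So assume that some factor $P$ has $M=\mathcal H^{-1}P\ne0$. Consider the additive function $e=Hc_1+x\operatorname{rk}$. By (1), every factor $F$ satisfies
$$e(\mathcal H^0F)\ge0,\qquad e(\mathcal H^{-1}F[1])\ge(y-x)\operatorname{rk}\mathcal H^{-1}F .$$
We have $e(\mathcal I_Z)=x$, and $x<2(y-x)$ by (3). Hence $M$ has rank 1 and all the other factors are sheaves. Writing $M=\mathcal I_Y(-N)$ with $Y$ finite, we also get $y\le HN\le2x$.

The object $M[1]$ is a subobject of the stable object $P$. So $\lambda_t(M)\ge0$, with equality only if $P=M[1]$. As $2ty-2d=y^2$, this gives
$$\eta^2+2\deg Y\le N^2\le(HN)^2\le4\xi^2 .$$
For small $\epsilon$ it follows from (3) that $D^2=9d$, $N^2=4d$ and $Y=\emptyset$, and that $D_\epsilon N$ is arbitrarily close to $6d$.

The class $N$ is big, so by (2) it lies in a finite set. Hence $DN=6d$, and $N\equiv2D/3$ by the Hodge index theorem. Now
$$0\le\lambda_t(M)=3d-tHN\le3d-\tfrac12D_\epsilon N=0 .$$
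Therefore $t=\tau$ and $P=\mathcal O(-N)[1]$.

The values of $e$ on the remaining factors are non-negative. Their sum is $\delta=2\xi-HN$, which tends to $0$ with $\epsilon$. If one of these factors had rank 0, then $D_\epsilon c_1=-2\operatorname{ch}_2$ would be a positive integer not exceeding $2\tau\delta$, which is impossible. So they all have positive rank, and their ranks add up to 2.

Every nonzero term of the filtration has positive rank, while $\operatorname{rk}P=-1$. Hence $P$ is the last factor. This gives (5), with $A$ torsion free, $c_1(A)=-N$ and $c_2(A)=\operatorname{ch}_2(A)=d$.

Since $\mu_{\min}(A)\ge-\xi$, every rank 1 subsheaf $A'\subset A$ satisfies
$$H(2c_1(A')+N)\le\delta. \tag{6}$$
If $A$ were not locally free, its double dual would have $c_1^2>4c_2$. Bogomolov's theorem and the Hodge index theorem would then give a subsheaf for which the left side of (6) is at least 1. So $A$ is locally free.

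Finally, suppose that $A$ has two factors. By Lemma 2.1 the first is $\mathcal O(-C)$ with $C\equiv N/2$. Let $\mathcal O(-C+R)$ be its saturation in $A$, with quotient $\mathcal I_{Y'}(C-N-R)$. By (6) and (2) we have $DR=0$ for small $\epsilon$. Then
$$d=\operatorname{ch}_2(A)=d+R^2-\deg Y',$$
so $R=0$ and $Y'=\emptyset$. Thus the second factor is a line bundle as well, Q.E.D.

## 3. Main theorems

We keep the notation of Section 2. Let $\Omega\subset S^{[d]}$ be the set of subschemes which satisfy (R) and are disjoint from $\Theta$.

A *null family* for $D$ is an irreducible locally closed subvariety $T\subset S^{[d]}$, contained in $\Omega$, any two points of which are joined by a chain of complete curves $\Gamma\subset T$ with $\mathcal N_D\cdot\Gamma=0$. It is *covering* if the union of its members is dense in $S$. That union then contains a nonempty open set.

**Theorem 3.1.** *Let $D$ be a nef $\mathbb Q$-divisor on $S$ with $D^2\ge9d$.*

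1. *Every complete curve $\Gamma\subset\Omega$ satisfies $\mathcal N_D\cdot\Gamma\ge0$.*
2. *If there is a covering null family $T$, then $D^2=9d$ and $\operatorname{irr}(S)\le d$. Moreover, each member of $T$ is the zero scheme of a section of a rank 2 bundle with $c_1\equiv2D/3$ and $c_1^2=4c_2$.*

*Proof.* For $\Gamma\subset\Omega$ the cycle $\Sigma$ is disjoint from $\Theta$, so $\mathcal N_D\cdot\Gamma=\mathcal N_{D_\epsilon}\cdot\Gamma$. The first part follows from Theorem 2.2 and Lemma 1.3. The same results show that all the sheaves $\mathcal I_Z$ with $Z\in T$ have the same Jordan–Hölder factors.

Suppose that these factors are sheaves. Then one has rank 1 and the others are torsion. Remove from $S$ the supports of the torsion factors and the locus where the rank 1 factor is not locally free. On the remaining open set every $\mathcal I_Z$ is locally free, so no member of $T$ meets it. This contradicts the covering assumption.

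Hence we are in the second case of Theorem 2.2. By (5), each $Z\in T$ is the zero scheme of a section $s_Z$ of the bundle $V_Z=A(N)$. It remains to bound $\operatorname{irr}(S)$.

*Case 1: $A$ is a factor.* Then $V=V_Z$ does not depend on $Z$. Two sections with finite zero schemes which are generically proportional differ by a constant. So the global sections generate $V$ on a nonempty open set.

Choose a point $o$ of this set lying on some $Z\in T$, and global sections $s_1,s_2$ which form a frame near $o$. Write $s_Z=f_1s_1+f_2s_2$. The point $o$ is isolated in its fibre of the map $(f_1,f_2)$, so this map to $\mathbb A^2$ is dominant. Where $s_1,s_2$ form a frame, the fibre over $(a_1,a_2)$ lies in the zero scheme of $s_Z-a_1s_1-a_2s_2$. For general $(a_1,a_2)$ that scheme is finite, of length $c_2(V)=d$. Hence $\operatorname{irr}(S)\le d$.

*Case 2: the factors of $A$ are line bundles $L_1^{-1}$ and $L_2^{-1}$.* The two conditions $\operatorname{Hom}(L_i^{-1},\mathcal I_Z)\ne0$ are closed, and each $Z\in T$ satisfies one of them. As $T$ is irreducible, we may assume that the condition for $i=2$ holds on all of $T$. We can then start every Jordan–Hölder filtration with $L_2^{-1}$, which gives
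$$0\to L_1\to V_Z\to L_2\to0 .$$

The section $s_Z$ has finitely many zeros and $L_1\equiv D/3$ is nontrivial. So the image of $s_Z$ in $L_2$ is nonzero. It defines a curve $C_Z\in|L_2|$ containing $Z$, and along $C_Z$ the section $s_Z$ takes values in $L_1$. Since $T$ is covering, $\dim|L_2|\ge1$.

Suppose that $|L_2|$ maps $S$ onto a surface, and let $Q$ be its moving part. A general net gives a map to $\mathbb P^2$ of degree at most $Q^2\le QL_2\le L_2^2=d$.

Otherwise, after a blow up $\pi\colon S'\to S$, the map factors through a fibration $g\colon S'\to B$ with connected general fibre $F$. A pencil in $|L_2|$ defines a map $B\to\mathbb P^1$ of some degree $k$. Since $L_1$ is nef,
$$k\,(\pi^*L_1\cdot F)\le L_1L_2=d .$$

A general point of $F$ lies over some $Z\in T$ and outside the base locus of $|L_2|$. Hence $\pi(F)\subset C_Z$, and $s_Z$ induces a nonzero section of $\pi^*L_1|_F$ vanishing at this point. Letting the point vary, we get $h^0(F,\pi^*L_1|_F)\ge2$.

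Thus $g_*\pi^*L_1$ has rank at least 2. The ratio of two generically independent rational sections of this sheaf is a function on $S'$, whose restriction to $F$ is nonconstant of degree at most $\pi^*L_1\cdot F$. Together with the pencil it gives a dominant map $S\dashrightarrow\mathbb P^1\times\mathbb P^1$ of degree at most $d$, Q.E.D.

**Theorem 3.2.** *The degree of irrationality of a surface is the least $d$ for which some smooth projective birational model carries a nef divisor $D$ with $D^2\ge9d$ and a covering null family of subschemes of length $d$.*

*Proof.* By Theorem 3.1 it is enough to construct such a family from a generically finite morphism $f\colon S\to\mathbb P^2$ of degree $d$.

Put $L=f^*\mathcal O(1)$ and $D=3L$. Then $\Theta$ is the union of the contracted curves, and $f$ is finite and flat over $\mathbb P^2\setminus f(\Theta)$. Let $T$ be the family of fibres over this set. Any two of its points are joined by a chain of lines avoiding $f(\Theta)$. For such a line $\Gamma$ we have $\mathcal Z\simeq\Sigma\in|L|$, so by 1.1
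$$E\cdot\Gamma=2d+(K_S+L)L=(K_S+D)\Sigma .$$
Hence $\mathcal N_D\cdot\Gamma=0$.

It remains to check (R) for $Z\in T$ and an effective $C\ne0$ with $C^2<d$. It is clear if $LC\ge d$. If $LC=0$, then $Z\cap C=\emptyset$ and $C^2<0$, so it holds again. Assume that $0<LC<d$.

Let $Z'$ be the residual scheme of $Z$ with respect to $C$. Let $\mathcal B\subset\mathcal O^{\oplus2}$ be the preimage of $\mathcal I_{Z'}(L-C)$ under the Koszul surjection $\mathcal O^{\oplus2}\to\mathcal I_Z(L)$, whose kernel is $\mathcal O(-L)$. Then
$$c_1(\mathcal B)=-C,\qquad2\operatorname{ch}_2(\mathcal B)=C^2-2LC+2\deg(Z\cap C).$$
So (R) is equivalent to $2\operatorname{ch}_2(\mathcal B)<LC$.

If $c_1(\mathcal B)^2\le4c_2(\mathcal B)$, then
$$2\operatorname{ch}_2(\mathcal B)\le \frac{C^2}2\le\frac{(LC)^2}{2d}<LC.$$
Otherwise Bogomolov's theorem gives a rank 1 subsheaf and a torsion free quotient, with first Chern classes $-C_1$ and $-C_2$, such that $LC_1\le LC_2$. We have $LC_1\ge0$ because $\mathcal B\subset\mathcal O^{\oplus2}$. By the Hodge index theorem,
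$$2\operatorname{ch}_2(\mathcal B)\le C_1^2+C_2^2\le\frac{(LC_1)^2+(LC_2)^2}{d}\le\frac{(LC)^2}{d}<LC,$$
Q.E.D.

*Remark.* Theorem 3.2 is a characterization. We do not derive from it new estimates of $\operatorname{irr}(S)$ for particular surfaces.

## 4. Further remarks on the boundary case

In this section $D$ is ample, so that $D_\epsilon=D$. The first proposition extends [BFPS, Theorem 7.2] to the boundary.

**Proposition 4.1.** *Assume that $D^2=9d$ and that $DC>C^2+2d$ for every effective $C\ne0$ with $C^2<d$. Then $\mathcal N_D$ is nef. It is ample unless there is an effective divisor numerically equivalent to $D/3$, or a $D$-semistable rank 2 bundle with $c_1\equiv2D/3$, $c_2=d$ and a nonzero section. In particular, it is ample if $2D/3$ is not an integral numerical class.*

*Proof.* Here $\Omega=S^{[d]}$, so $\mathcal N_D$ is nef by Theorem 3.1. In (6) we now have $\delta=0$, so the bundle $A$ is $D$-semistable. Outside the listed cases, Lemma 2.1 and Theorem 2.2 show that every $\mathcal I_Z$ is stable on $W_\tau$. By 1.2(a) and Lemma 1.3, $\mathcal N_{uD}$ is then nef for some $u<1$. It is ample for $u\gg0$, and $\mathcal N_D$ is a convex combination of these two classes, Q.E.D.

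**Proposition 4.2.** *A simply connected surface $S$ has a finite morphism of degree $d$ onto $\mathbb P^2$ if and only if some ample $D$ with $D^2\ge9d$ has a covering null family whose members have no common point.*

*Proof.* Necessity follows from the proof of Theorem 3.2.

Conversely, as in the last proof, each member of the family is the zero scheme of a section of a $D$-semistable bundle $V$ with $c_1=N$ and $N^2=4c_2=4d$. If $V$ were stable, it would be projectively flat by [Do]. This is impossible on a simply connected surface.

So there is an exact sequence $0\to\mathcal O(L)\to V\to\mathcal I_Y(N-L)\to0$ with $D(2L-N)=0$. From $d=c_2(V)=d-(L-N/2)^2+\deg Y$ we get $L\equiv N/2$ and $Y=\emptyset$. As $S$ is simply connected, $\mathcal O(L)$ is determined by $D$ and $V\simeq\mathcal O(L)^{\oplus2}$.

Every member of the family thus contains the base locus of $|L|$, which is therefore empty. A general net in $|L|$ gives the required morphism, Q.E.D.

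On a curve, the failure of ampleness already gives a pencil of degree at most $d$. On a surface the covering assumption cannot be dropped.

**Example 4.3.** *A non-ample boundary divisor with $\operatorname{irr}(S)>d$.*

Let $S$ be the Jacobian of a very general curve $C$ of genus 2. Take $d=2$ and $D=3C$. Then $D^2=18$, and $S$ has no curves of self-intersection less than 2. The hyperelliptic pencil defines a curve $\Gamma\subset S^{[2]}$ with $\Sigma=C$ and $E\cdot\Gamma=6$, so $\mathcal N_D\cdot\Gamma=0$.

However, $\operatorname{irr}(S)\ge3$. Indeed, an involution with rational quotient would act by $-1$ on the 1-forms. It would then preserve the 2-form, which is impossible.

**Example 4.4.** *A covering null family for which $D/3$ is not integral.*

Let $S$ be an abelian surface whose Néron–Severi group is generated by a polarization $N$ of type $(1,2d)$, with $d\ge3$, and let $D=3N/2$. Condition (R) is empty. By [Mu] there is a semistable semi-homogeneous bundle $V$ of rank 2 with $c_1\equiv N$ and $c_2=h^0(V)=d$.

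No nonzero section of $V$ vanishes on a curve, so zero schemes define a morphism $\mathbb P^{d-1}\to S^{[d]}$. For a line in $\mathbb P^{d-1}$, the class of $Rp_*\mathcal I_{\mathcal Z}$ is a combination of the classes of $V^*$ and $\det V^*$, on which $\lambda_\tau$ vanishes. So the image is a null family. It is covering since $h^0(V)\ge3$. For $d=3$ this is Moretti's map of degree 3 on a $(1,6)$-polarized abelian surface [Mo].
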